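\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Var}{Var}

\title{\large\bf THE RANGE OF VALIDITY OF THE CHI-SQUARED TEST FOR THE SIGNAL DIMENSION IN SECOND ORDER SOURCE SEPARATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
The number of signals in a second order source separation model can be tested by referring a joint diagonalization statistic to a chi-squared distribution. This calibration has been justified for a fixed model. We prove that it remains valid when the number of signals $d$, the dimension $p$ and the strength $\gamma$ of the weakest signal all vary with the length $T$ of the series, provided that $dp=o(T\gamma^2)$ and that quadratic forms of the noise are sufficiently concentrated. For boundedly many signals of fixed strength and noise with independent components, this reduces to $p=o(T)$. Neither rate condition can be relaxed from $o$ to $O$. In a fixed model, finite variances and ergodic signals suffice. We also show that the test is invalid when the hypothesized dimension exceeds the true one: it can reject this true hypothesis with limiting probability arbitrarily close to one.
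\end{quotation}

\section{Introduction}

When many time series are recorded together, only a few linear combinations of them may carry serial dependence, and it is useful to count these before any modelling is attempted. The \textit{second order source separation} model formalizes the task by writing the observed $p$-variate series as
\begin{equation}\label{eq:model}
x_t=\Omega z_t,\qquad z_t=(s_t^\top,\eps_t^\top)^\top,\qquad t=1,\ldots,T.
\end{equation}
Here $\Omega$ is an unknown invertible matrix, and the components of $z_t$ are mutually uncorrelated, second-order stationary series with zero means and unit variances. The vector $s_t\in\mathbb R^d$ holds the signals, and $\eps_t\in\mathbb R^r$, $r=p-d\ge1$, is white noise.

The sources are usually recovered by SOBI \citep{BAC}. Fix a set $\cT$ of $K$ positive lags. Let $\hat R_\tau$ be the symmetric part of $(T-\tau)^{-1}\sum_{t\le T-\tau}(x_t-\bar x)(x_{t+\tau}-\bar x)^\top$, and put $\hat H_\tau=\hat R_0^{-1/2}\hat R_\tau\hat R_0^{-1/2}$. SOBI selects an orthogonal matrix $U=(u_1,\ldots,u_p)$ that maximizes
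\begin{equation}\label{eq:sobi}
\sum_{k=1}^p|\mu_k|^2,\qquad \mu_k=(u_k^\top\hat H_\tau u_k)_{\tau\in\cT}\in\mathbb R^K .
\end{equation}
The case $K=1$ is AMUSE \citep{Tong}. Arrange the columns by decreasing $|\mu_k|$, let $W_q$ consist of the last $p-q$ of them, and define, with $\|\cdot\|$ the Frobenius norm,
\[
Q_q=T\sum_{\tau\in\cT}\|W_q^\top\hat H_\tau W_q\|^2,\qquad \nu_q=K(p-q)(p-q+1)/2 .
\]
Large values of $Q_q$ are evidence against the hypothesis $H_{0q}$ that at least $p-q$ sources are white noise.

Bootstrap tests of $H_{0q}$ were given by \citet{MNV}. \citet[Proposition 1]{VN} removed the need for resampling by proving that $Q_d\rightsquigarrow\chi^2_{\nu_d}$. Their model is fixed, and their sources are linear processes whose iid innovation vectors have exchangeable, symmetric components with finite fourth moments. \citet{MBNY} carried the result over to Gaussian random fields, again in fixed dimension, and showed that the statistic is bounded in probability when $q>d$.

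For growing dimension, the closest results that we know concern tests for pure white noise, that is, $q=0$. \citet{LLYY} study sums of squared autocovariances when $p$ is proportional to $T$. \citet{CHLL} split such sums into an off-diagonal part, which is asymptotically normal, and a part governed by the lengths of the observations, which can dominate for elliptical data once $p\gg\sqrt T$. These statistics are not whitened, and no signal has to be removed from them. The statistic $Q_d$ involves both the inverse of a large covariance matrix and the maximizer of \eqref{eq:sobi}. Expansions of this maximizer \citep{Cardoso,KCL} treat an infinitesimal perturbation of fixed matrices. Here the noise contributes order $r^2/T$ to \eqref{eq:sobi}, which may be far more than the signals do.

We show that the unmodified test is nevertheless valid over a range of dimensions and signal strengths whose defining conditions cannot be relaxed. We also settle, in the negative, whether it keeps its level on the whole of $H_{0q}$. Section \ref{sec:main} contains these results and their assumptions. Section \ref{sec:theory} gives the chain of lemmas behind them, and Section \ref{sec:disc} lists what remains open. All proofs are in Appendix \ref{sec:proofs}.

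\section{Main results}\label{sec:main}

The set $\cT$ is fixed. Everything else in \eqref{eq:model} may depend on $T$, and limits are taken as $T\to\infty$. Any measurable choice of a global maximizer of \eqref{eq:sobi} is allowed. Let $\Lambda_\tau=\diag(\lambda_{\tau1},\ldots,\lambda_{\tau d})$ be the lag-$\tau$ autocovariance matrix of the signals, so that $\Lambda_0=I$. The strength of the weakest signal and the concentration of the noise are measured by
\[
\gamma=\min_{k\le d}\Big(\sum_{\tau\in\cT}\lambda_{\tau k}^2\Big)^{1/2}>0,\qquad
\kappa=\sup_{\|M\|_\op\le1}\Var(\eps_1^\top M\eps_1).
\]
Conditions on the latter quantity are customary in random matrix theory \citep{BZ}.

\begin{assumption}\label{as:noise}
The vectors $\eps_t$ are iid, and one of the following holds.
\begin{itemize}
\item[(a)] The dimension $r$ is bounded, and $|\eps_1|^2$ is uniformly integrable over $T$.
\item[(b)] For some $\delta>0$, the moments $\E|u^\top\eps_1|^{4+\delta}$ are bounded over $T$ and over unit vectors $u$, and $\max_{t\le T}|\eps_t|^2=O_p(\sqrt{rT})$.
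\end{itemize}
\end{assumption}

Part (a) holds for every fixed noise distribution with finite variances. For the next assumption, let $R^s_\tau$ and $R^{s\eps}_\tau$ be the signal block and the signal--noise block of $\hat R_\tau$, computed from $z_t$ instead of $x_t$.

\begin{assumption}\label{as:signal}
For $\tau\in\cT\cup\{0\}$ we have $\|R^s_\tau-\Lambda_\tau\|=o_p(\gamma)$. Moreover, either the signals are independent of the noise, or $\min(d,r)$ is bounded and $\|R_\tau^{s\eps}\|^2=O_p(dr/T)$ for the same lags.
\end{assumption}

No linear representation is required, and the signals may share their autocovariances or have strengths of different orders. When $d=0$, Assumption \ref{as:signal} is void and condition \eqref{eq:rate1} below is to be read as $p=o(T)$.

\begin{proposition}\label{prop:main}
Let Assumptions \ref{as:noise} and \ref{as:signal} hold, and suppose that
\begin{equation}\label{eq:rate1}
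dp=o(T\gamma^2).
\end{equation}
In case (b) of Assumption \ref{as:noise}, suppose also that
\begin{equation}\label{eq:rate2}
\kappa=o(r\sqrt T).
\end{equation}
Then
\begin{equation}\label{eq:concl}
\sup_{x\in\mathbb R}\big|\Pb(Q_d\le x)-\Pb(\chi^2_{\nu_d}\le x)\big|\to0 .
\end{equation}
\end{proposition}

Since $\gamma^2\le K$, condition \eqref{eq:rate1} implies $p=o(T)$. Three special cases show the scope of the result.

First, consider a fixed model. The theorem of \citet{VN} is included, because their assumptions make all sample autocovariances root-$T$ consistent. So is every model in which iid noise is independent of strictly stationary ergodic signals with $\gamma>0$. Long memory, skewness and infinite fourth moments are all allowed.

Second, let the noise have independent components with bounded moments of order $4+\delta$. Then $\kappa=O(r)$, and Assumption \ref{as:noise}(b) follows from the inequalities of Rosenthal and Chebyshev. Let the signals be linear processes, independent of each other and of the noise, with uniformly summable coefficients and bounded fourth moments. Then $\|R^s_\tau-\Lambda_\tau\|=O_p(d/\sqrt T)$. In this setting \eqref{eq:rate1} is the only condition needed.

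Third, if the projections $u^\top\eps_1$ have bounded eighth moments, then $\kappa=O(r^2)$ and $\max_t|\eps_t|^2=O_p(rT^{1/4})$. The conditions on the noise therefore hold for $r=o(\sqrt T)$, however its components depend on each other.

The same conditions suffice for estimating $d$. The forward estimate $\hat d$ is the smallest $q$ for which $Q_q$ does not exceed the $(1-\alpha)$-quantile $\chi^2_{\nu_q,1-\alpha}$, or $p$ if there is no such $q$.

\begin{corollary}\label{cor:est}
Under the conditions of Proposition \ref{prop:main}, $\Pb(\hat d<d)\to0$ and $\Pb(\hat d=d)\to1-\alpha$ for every $\alpha\in(0,1)$.
\end{corollary}

We next show that the two rate conditions cannot be weakened. The first two examples lie at the opposite ends, $d=0$ and $d=p-1$, of the range of $d$.

\begin{proposition}\label{prop:sharp}
In each of the following settings Assumptions \ref{as:noise} and \ref{as:signal} hold, one of \eqref{eq:rate1} and \eqref{eq:rate2} holds, the other holds with $O$ in place of $o$, and \eqref{eq:concl} fails.
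\begin{itemize}
\item[(i)] Let $d=0$, $\cT\ne\{1\}$ and $p/T\to c\in(0,1)$, with Gaussian noise. Then $(Q_0-\nu_0)/\sqrt{2\nu_0}$ has bounded variance, and its mean tends to $c\sum_{\tau\in\cT}(\tau-1)/(2\sqrt K)>0$.
\item[(ii)] Let $r=1$ and $\cT=\{1\}$, with Gaussian noise and even $T$. For any sequences $g\in(0,1]$ and $d\to\infty$ with $d^2/(Tg^2)\to\theta\in(0,\infty)$, there are signals with $\gamma/g\to1$ for which $Q_d$ converges in law to the noncentral distribution $\chi^2_1(\theta)$.
\item[(iii)] Let $d=0$, $\cT=\{1\}$ and $p/\sqrt T\to c\in(0,\infty)$. Let $\eps_t=\rho_tv_t$, where $v_t$ is uniform on $\{-1,1\}^p$ and $\rho_t>0$ is independent of $v_t$, with $\rho_t^2$ uniform on $\{1/2,3/2\}$. Then $(Q_0-\nu_0)/\sqrt{2\nu_0}\rightsquigarrow\mathcal N(0,1+c^2/64)$.
\end{itemize}
\end{proposition}

The hypothesis $H_{0q}$ is also true when $q>d$. The simulations of \citet{VN} suggest that the test is then conservative. This is false in general, even for a fixed Gaussian model.

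\begin{proposition}\label{prop:over}
Let $\alpha,\varepsilon\in(0,1)$. For every sufficiently large $p$ there is a $K_0$ with the following property. If $x_t$ is $p$-variate Gaussian white noise and $|\cT|=K\ge K_0$, then
\[
\liminf_{T\to\infty}\Pb\big(Q_{p-1}>\chi^2_{\nu_{p-1},1-\alpha}\big)\ge1-\varepsilon .
\]
\end{proposition}

The reason is that, with many lags, SOBI fits spurious autocorrelation in every one of its directions. The backward estimate of \citet{VN}, which is one plus the largest rejected $q$, then returns $p$ although $d=0$. Corollary \ref{cor:est} shows that the forward estimate is safe. Over-rejection below the hypothesized rank was observed for other rank tests by \citet{CF}.

\section{Theoretical derivations}\label{sec:theory}

Like \citet{VN}, we compare $Q_d$ with a statistic computed from the unobserved noise. We write $\|\cdot\|_a$ for the Schatten $a$-norm, so that $\|\cdot\|_2=\|\cdot\|$, and $\|X\|_{(d)}$ for the Euclidean norm of the $d$ largest singular values of $X$. The sign $\lesssim$ hides constants that depend only on $\cT$ and on the bounds in the assumptions. We abbreviate $\nu=\nu_d$.

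The first lemma is deterministic, and its constants depend only on $K$. Let $d\ge1$, and consider symmetric matrices
\begin{equation}\label{eq:blocks}
H_\tau=D_\tau+E_\tau,\qquad D_\tau=\begin{pmatrix}\Lambda_\tau&0\\0&0\end{pmatrix},\qquad
E_\tau=\begin{pmatrix}F_\tau&B_\tau\\B_\tau^\top&N_\tau\end{pmatrix},\qquad\tau\in\cT .
\end{equation}
Put $\eta=\max_\tau\|E_\tau\|_{(d)}$, $\beta=\max_\tau\|B_\tau\|_4$, $\Gamma=(\sum_\tau\Lambda_\tau^2)^{1/2}$ and
\[
\Theta_0=-\Gamma^{-2}\sum_\tau\Lambda_\tau B_\tau,\qquad
\Delta_\tau=\Theta_0^\top B_\tau+B_\tau^\top\Theta_0+\Theta_0^\top\Lambda_\tau\Theta_0 .
\]
The matrix $\Theta_0$ corresponds to the first-order term of \citet{Cardoso}. What matters here is the control of the remainder.

\begin{lemma}\label{lem:pert}
There is a $c_K>0$ such that, if $\eta\le c_K\gamma$, every ordered maximizer of \eqref{eq:sobi} for the matrices $H_\tau$ satisfies $|\mu_k|\ge\gamma/2$ for $k\le d$, and
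\[
\Big|\sum_\tau\|W_d^\top H_\tau W_d\|^2-\sum_\tau\|N_\tau+\Delta_\tau\|^2\Big|
\lesssim\frac{\eta\beta^2}{\gamma^2}\Big(\max_\tau\|N_\tau\|_\op+\frac{\beta^2}{\gamma}\Big).
\]
Moreover, $\|\Delta_\tau\|\lesssim\beta^2/\gamma$.
\end{lemma}

To apply the lemma, let $S$ and $Z$ be the matrices with rows $s_t^\top$ and $\eps_t^\top$. Put $C=I-\mathbf 1\mathbf 1^\top/T$, $S_c=CS/\sqrt T$ and $Z_c=CZ/\sqrt T$. Let $A_0=I$, and for $\tau>0$ let $A_\tau$ be the $T\times T$ matrix with entries $T/\{2(T-\tau)\}$ where $|s-t|=\tau$ and zeros elsewhere. Then $R^s_\tau=S_c^\top A_\tau S_c$ and $R_\tau^{s\eps}=S_c^\top A_\tau Z_c$. Define
\[
\Sigma=Z_c^\top Z_c,\quad Y=Z_c\Sigma^{-1/2},\quad P=YY^\top,\quad
\Xi=S_c^\top(I-P)S_c,\quad \tilde S=(I-P)S_c\Xi^{-1/2}.
\]
Lemmas \ref{lem:noise} and \ref{lem:blocks} and their proofs show that the inverses exist with probability tending to one. The columns of $(\tilde S,Y)$ form an orthonormal basis of the column space of the centered data matrix. Hence the $\hat H_\tau$ are conjugate, by one orthogonal matrix, to $H_\tau=(\tilde S,Y)^\top A_\tau(\tilde S,Y)$, and we may work with the latter. In the notation \eqref{eq:blocks}, $N_\tau=Y^\top A_\tau Y$ depends on the noise alone. We set
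\[
Q^*=T\sum_\tau\|N_\tau\|^2 ,
\]
which equals $Q_d$ when $d=0$.

All claims can be verified along subsequences. We may therefore assume that each of $r$ and $\min(d,r)$ is either constant or tends to infinity. For constant $r$, Assumption \ref{as:noise}(b) implies (a). Let $R^0_\tau=Z^\top A_\tau Z/T$.

\begin{lemma}\label{lem:noise}
Let Assumption \ref{as:noise} hold and $r=o(T)$. Then $\|\Sigma-I\|_\op=o_p(1)$, and $\|N_\tau\|_\op=O_p(\sqrt{r/T})$ for $\tau\in\cT$. If $r$ is constant, $\sqrt T(N_\tau)_{\tau\in\cT}$ converges in law to a standard Gaussian vector in the $\nu$-dimensional space of $K$-tuples of symmetric matrices. If $r\to\infty$, then $\|\Sigma-I\|_\op=O_p(\sqrt{r/T})$ and $\|N_\tau-R^0_\tau\|_\op=O_p(r/T)$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Let Assumptions \ref{as:noise} and \ref{as:signal} hold, with $d\ge1$ and $dr=o(T\gamma^2)$. Then $\eta=o_p(\gamma)$, $\|B_\tau\|^2=O_p(dr/T)$ and $\beta^4=O_p(drp/T^2)$.
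\end{lemma}

Together with Lemma \ref{lem:pert}, these bounds remove the signals from the problem. The relevant scale is $r$, the order of the standard deviation of $\chi^2_\nu$.

\begin{lemma}\label{lem:reduce}
Under the conditions of Lemma \ref{lem:blocks}, if $dp=O(T\gamma^2)$ then
\[
Q_d=T\sum_\tau\|N_\tau+\Delta_\tau\|^2+o_p(r).
\]
If \eqref{eq:rate1} holds, then $Q_d=Q^*+o_p(r)$.
\end{lemma}

It remains to remove the whitening from $Q^*$. Bounding the terms of an expansion of $\Sigma^{-1}$ one by one is too crude when $r$ is close to $T$. We use instead the exchangeability of the noise, through the following inequality.

\begin{lemma}\label{lem:perm}
Let $M_1,\ldots,M_k$ be symmetric $T\times T$ matrices with zero row sums and zero traces, and let $\pi$ be a uniform random permutation. If the pairs $(i_1,j_1),\ldots,(i_k,j_k)$ contain $v$ distinct indices, then
\[
\Big|\E\prod_{e=1}^k(M_e)_{\pi(i_e)\pi(j_e)}\Big|\le C_kT^{-v}\prod_{e=1}^k\|M_e\| .
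\]
Whenever $i_e=j_e$, the factor $\|M_e\|$ can be replaced by $\|\diag M_e\|$.
\end{lemma}

Let $\zeta_{t\tau}=(\eps_t\eps_{t-\tau}^\top+\eps_{t-\tau}\eps_t^\top)/2$ for $t>\tau$, and $\zeta_{t\tau}=0$ otherwise. Put $\zeta_t=(\zeta_{t\tau})_{\tau\in\cT}$, $\xi_t=|\eps_t|^2-r$ and
\[
\mathcal X=\frac2T\sum_{s<t}\langle\zeta_s,\zeta_t\rangle,\qquad
\mathcal D=\frac1{2T}\sum_{\tau\in\cT}\sum_{t>\tau}\xi_t\xi_{t-\tau}.
\]

\begin{lemma}\label{lem:white}
Let Assumption \ref{as:noise}(b) hold, with $r\to\infty$ and $r=o(T)$. Suppose either that \eqref{eq:rate2} holds, or that $r=O(\sqrt T)$ and $|\eps_1|^2\lesssim r$. Then $Q^*=\nu+\mathcal X+\mathcal D+o_p(r)$.
\end{lemma}

The terms $\mathcal X$ and $\mathcal D$ are the counterparts of the two parts in \citet{CHLL}. The last lemma is a version of their central limit theorem for symmetrized autocovariances, and we include a short proof.

\begin{lemma}\label{lem:clt}
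Let Assumption \ref{as:noise}(b) hold, with $r\to\infty$ and $r=o(T)$. Then $\mathcal X/\sqrt{2\nu}\rightsquigarrow\mathcal N(0,1)$.
\end{lemma}

\section{Discussion}\label{sec:disc}

The chi-squared calibration needs no correction as long as $dp=o(T\gamma^2)$ and $\kappa=o(r\sqrt T)$, provided that the hypotheses are tested in increasing order of $q$. Proposition \ref{prop:sharp} shows that these conditions cannot be relaxed. It does so for $d=0$ and for $d=p-1$, and we have not proved that \eqref{eq:rate1} is necessary for every intermediate growth rate of $d$.

Three further limitations should be noted. The number of lags is fixed. The results concern global maximizers of \eqref{eq:sobi}, which numerical algorithms need not find when $K>1$. Finally, Proposition \ref{prop:over} gives no explicit values of $p$ and $K_0$, so the size of the effect for common choices such as $K=12$ remains to be determined.

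\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
The norm $\|\cdot\|_{(d)}$ is unitarily invariant, so it does not increase on passing to a submatrix or to the diagonal part. If $X$ has rank at most $2d$, we may insert the projection onto its range and apply H\"older's inequality to get
\begin{equation}\label{eq:holder}
\|EX\|_1\le2\|E\|_{(d)}\|X\|,\quad\|EX\|_{4/3}\le2\|E\|_{(d)}\|X\|_4,\quad\|EX\|\le2\|E\|_{(d)}\|X\|_\op .
\end{equation}
The same bounds hold for $XE$. Write $\off X=X-\diag X$.

\medskip\noindent\textbf{1. Locating the signal columns.}
A maximizer $U$ minimizes $\sum_\tau\|\off(U^\top H_\tau U)\|^2$. Let $\ell_k=(u_k^\top D_\tau u_k)_\tau$, order the columns for the moment by decreasing $|\ell_k|$, and put $\omega^2=\sum_\tau\|\off(U^\top D_\tau U)\|^2$.

Stack the matrices $U^\top D_\tau U$ vertically. The nonzero singular values of the result are the $d$ diagonal entries of $\Gamma$. The stacked diagonal parts have singular values $|\ell_k|$. By Mirsky's inequality \citep{Bhatia}, the Euclidean distance between the two ordered lists is at most the Frobenius distance $\omega$. Thus
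\begin{equation}\label{eq:mirsky}
|\ell_k|\ge\gamma-\omega\quad(k\le d),\qquad\sum_{k>d}|\ell_k|^2\le\omega^2 .
\end{equation}
The matrix $L_\tau=U^\top D_\tau U-\diag(\ell_{1\tau},\ldots,\ell_{d\tau},0,\ldots,0)$ has rank at most $2d$, and $\sum_\tau\|L_\tau\|^2\le2\omega^2$. By \eqref{eq:holder},
\[
|\langle\off(U^\top D_\tau U),\off(U^\top E_\tau U)\rangle|=|\langle L_\tau,\off(U^\top E_\tau U)\rangle|\lesssim\eta\omega .
\]

Let $O$ be a product of at most $d$ reflections with $Ou_k=e_k$ for $k\le d$, and put $U'=OU$. Then $U'^\top D_\tau U'=D_\tau$, and $O-I$ has rank at most $d$. The matrix $E_\tau-O^\top E_\tau O$ therefore has rank at most $2d$ and Frobenius norm $\lesssim\eta$. By \eqref{eq:holder} again,
\begin{align*}
&\|\off(U'^\top E_\tau U')\|^2-\|\off(U^\top E_\tau U)\|^2\\
&\qquad=\big\langle\diag(U^\top E_\tau U)+\diag(U'^\top E_\tau U'),\,U^\top(E_\tau-O^\top E_\tau O)U\big\rangle\lesssim\eta^2 .
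\end{align*}
Since $U$ is at least as good as $U'$, we obtain $\omega^2\lesssim\eta\omega+\eta^2$. Hence $\omega\lesssim\eta$.

We have $|\mu_k-\ell_k|\le\sqrt K\eta$. For small $c_K$, \eqref{eq:mirsky} gives $|\mu_k|\ge\gamma/2$ for $k\le d$ and $|\mu_k|\le\gamma/4$ for $k>d$. So the ordering by $|\mu_k|$ puts the same $d$ columns first. Write $U=(V,W)$ accordingly, and let $M_\tau=\diag(V^\top H_\tau V)$ and $M'_\tau=\diag(W^\top H_\tau W)$. From $\omega\lesssim\eta$ and \eqref{eq:mirsky},
\begin{equation}\label{eq:loc}
\|D_\tau V-VM_\tau\|\lesssim\eta,\qquad\|M_\tau'\|_{(d)}\lesssim\eta,\qquad\|D_\tau W\|\lesssim\eta .
\end{equation}
By the last bound, the top $d$ rows of $W$ have norm $\lesssim\eta/\gamma$, which we may take to be at most $1/2$. Consequently
\[
W=\begin{pmatrix}\Theta\\I\end{pmatrix}W_2,\qquad V=\begin{pmatrix}I\\-\Theta^\top\end{pmatrix}V_1,
\]
where $\|\Theta\|_\op\le1$ and the square matrices $V_1,W_2$ have all singular values in $[2^{-1/2},1]$.

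\medskip\noindent\textbf{2. The estimating equations.}
Stationarity of \eqref{eq:sobi} under rotations of $u_j$ and $u_k$ gives $\sum_\tau(\mu_{j\tau}-\mu_{k\tau})u_j^\top H_\tau u_k=0$. Now $V^\top H_\tau W=V_1^\top X_\tau W_2$, where
\[
X_\tau=\Lambda_\tau\Theta+B_\tau+F_\tau\Theta-\Theta B_\tau^\top\Theta-\Theta N_\tau .
\]
With $\tilde\Gamma=\diag(|\mu_1|,\ldots,|\mu_d|)$, the equations for $j\le d<k$ read
\begin{equation}\label{eq:ee}
\sum_\tau\tilde\Gamma^{-1}M_\tau V_1^\top X_\tau=\tilde\Gamma^{-1}V_1^\top\sum_\tau X_\tau W_2M'_\tau W_2^{-1}.
\end{equation}
Let $\lambda_i=(\lambda_{\tau i})_\tau$. The inequality $\big|a/|a|-b/|b|\big|\le2|a-b|/|b|$ and \eqref{eq:loc} yield
\[
\sum_\tau\|\tilde\Gamma^{-1}M_\tau V_1^\top-V_1^\top\Gamma^{-1}\Lambda_\tau\|^2
\le\frac4{\gamma^2}\sum_{i,j}(V_1)_{ij}^2|\mu_j-\lambda_i|^2\lesssim\frac{\eta^2}{\gamma^2}.
\]
So \eqref{eq:holder}, \eqref{eq:loc} and \eqref{eq:ee} imply
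\[
\Big\|\sum_\tau\Gamma^{-1}\Lambda_\tau X_\tau\Big\|_{4/3}\lesssim\frac\eta\gamma\max_\tau\|X_\tau\|_4 .
\]
Also $\|X_\tau-\Lambda_\tau\Theta-B_\tau\|_{4/3}\lesssim\eta\|\Theta\|_4\le(\eta/\gamma)\|\Gamma\Theta\|_4$. Since $\sum_\tau\Gamma^{-1}\Lambda_\tau^2=\Gamma$, we arrive at
\[
\|\Gamma(\Theta-\Theta_0)\|_{4/3}\lesssim(\eta/\gamma)(\|\Gamma\Theta\|_4+\beta).
\]
Finally, $\|\Gamma\Theta_0\|_4\lesssim\beta$ and $\|\cdot\|_4\le\|\cdot\|_{4/3}$. For small $c_K$ it follows that
\begin{equation}\label{eq:theta}
\|\Gamma\Theta\|_4\lesssim\beta,\qquad\|\Gamma(\Theta-\Theta_0)\|_{4/3}\lesssim\eta\beta/\gamma .
\end{equation}

\medskip\noindent\textbf{3. The noise block.}
Replacing $W_2$ by $\Upsilon=(I+\Theta^\top\Theta)^{-1/2}$ changes only the orthonormal basis of the range of $W$. After this change,
\[
W^\top H_\tau W=\Upsilon(N_\tau+\tilde\Delta_\tau+\Theta^\top F_\tau\Theta)\Upsilon,
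\]
where $\tilde\Delta_\tau$ is $\Delta_\tau$ with $\Theta$ in place of $\Theta_0$. By \eqref{eq:theta} and H\"older's inequality,
\[
\|\Delta_\tau\|+\|\tilde\Delta_\tau\|\lesssim\beta^2/\gamma\le\eta,\qquad
\|\tilde\Delta_\tau-\Delta_\tau\|_1+\|\Theta^\top F_\tau\Theta\|_1\lesssim\eta\beta^2/\gamma^2 .
\]
The matrix $\Upsilon-I$ has rank at most $d$, and $\|\Upsilon-I\|\le\|\Theta\|_4^2\lesssim\beta^2/\gamma^2$. Hence \eqref{eq:holder} gives $\|W^\top H_\tau W-N_\tau-\Delta_\tau\|_1\lesssim\eta\beta^2/\gamma^2$. Expanding the square and using $|\langle X,X'\rangle|\le\|X\|_\op\|X'\|_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
The mean of any $T-\tau$ consecutive noise vectors has squared length $O_p(r/T)$. Thus
\begin{equation}\label{eq:center}
\|Z_c^\top A_\tau Z_c-R^0_\tau\|_1=O_p(r/T),\qquad\tau\in\cT\cup\{0\}.
\end{equation}
For $\tau\in\cT$ we have $R^0_\tau=(T-\tau)^{-1}\sum_t\zeta_{t\tau}$. Let $L=\max\cT$. The $\zeta_t$ are martingale differences in a Euclidean space of dimension $\nu$, with identity covariance for $t>L$.

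Let $r$ be constant. The variables $\|\zeta_t\|^2$ are uniformly integrable, which gives the Lindeberg condition. The conditional covariances of the $\zeta_t$ are uniformly integrable and $L$-dependent, so their average tends in probability to the identity. Likewise $\Sigma\to_pI$. The martingale central limit theorem \citep[Corollary 3.1]{HH} now gives the claims.

Let $r\to\infty$. We use the following result of \citet[Corollary 2]{Tikh}. If $y_1,\ldots,y_n\in\mathbb R^m$ are iid and centered, with identity covariance and $\sup_{|u|=1}\E|u^\top y_1|^{4+\delta}\le b$, and if $n\ge2m$, then with probability at least $1-1/m$,
\[
\Big\|\frac1n\sum_iy_iy_i^\top-I\Big\|_\op\le C_{\delta,b}\Big(\frac1n\max_i|y_i|^2+\sqrt{m/n}\Big).
\]
Taking $y_t=\eps_t$ gives $\|R_0^0-I\|_\op=O_p(\sqrt{r/T})$. For $\tau\in\cT$, split the times $t\le T-\tau$ by the parity of $\lceil t/\tau\rceil$. Within each class the vectors $y_t=(\eps_t^\top,\eps_{t+\tau}^\top)^\top$ are iid, and the off-diagonal block of the bound gives $\|R^0_\tau\|_\op=O_p(\sqrt{r/T})$. The claims follow from \eqref{eq:center} and $N_\tau=\Sigma^{-1/2}Z_c^\top A_\tau Z_c\Sigma^{-1/2}$.
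\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Write $B^0_\tau=R^{s\eps}_\tau$. We first show that, for $\tau\in\cT\cup\{0\}$,
\begin{equation}\label{eq:B0}
\|B^0_\tau\|^2=O_p(dr/T),\qquad\|B^0_\tau\|_4^4=O_p(drp/T^2).
\end{equation}
Under independence, condition on the signals and work on the event $\|S_c\|_\op\le2$, whose probability tends to one. Then $B_\tau^{0\top}B^0_\tau=Z^\top\Psi Z/T$, where $\Psi=CA_\tau S_cS_c^\top A_\tau C$ satisfies $\tr\Psi\lesssim d$ and $\|\Psi\|^2\lesssim d$. Taking the expected trace gives the first bound. In the other case of Assumption \ref{as:signal}, this bound is assumed.

If $\min(d,r)$ is bounded, then $dr\lesssim p$ and the second bound follows from the first. Otherwise we have independence and Assumption \ref{as:noise}(b). For any symmetric $\Psi$,
\begin{equation}\label{eq:hoeff}
Z^\top\Psi Z=(\tr\Psi)I+\sum_{k,l}\Psi_{kl}e_{kl},\qquad e_{kl}=\eps_k\eps_l^\top-\delta_{kl}I .
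\end{equation}
The $e_{kl}$ are uncorrelated for distinct sets $\{k,l\}$, and $\E\|e_{kl}\|^2\lesssim r^2$. So $\E\|Z^\top\Psi Z\|^2\lesssim rd^2+r^2d=drp$, which proves \eqref{eq:B0}.

By Lemma \ref{lem:noise}, the bounds \eqref{eq:B0} also hold for $S_c^\top A_\tau Y=B^0_\tau\Sigma^{-1/2}$. It follows that
\[
\|S_c^\top(I-P)A_\tau(I-P)S_c-R^s_\tau\|=O_p(dr/T)=o_p(\gamma),\qquad\tau\in\cT\cup\{0\}.
\]
Hence $\|\Xi-I\|=o_p(\gamma)$ and $\|F_\tau\|=o_p(\gamma)$. Moreover,
\begin{equation}\label{eq:B}
B_\tau=\Xi^{-1/2}\big(B_\tau^0\Sigma^{-1/2}-B^0_0\Sigma^{-1/2}N_\tau\big),
\end{equation}
so $B_\tau$ obeys \eqref{eq:B0} too. Finally, $\|E_\tau\|_{(d)}\le\|F_\tau\|+2\|B_\tau\|+\sqrt d\,\|N_\tau\|_\op=o_p(\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Lemma \ref{lem:blocks} gives $\beta^4/\gamma^2=O_p\{(r/T)\,dp/(T\gamma^2)\}$. The first claim thus follows from Lemmas \ref{lem:pert}--\ref{lem:blocks}.

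Under \eqref{eq:rate1} we also have $T\|\Delta_\tau\|^2=o_p(r)$, and it remains to show that $\langle N_\tau,\Delta_\tau\rangle=o_p(r/T)$. This inner product is a sum of boundedly many terms
\[
I_T=\tr(N_\tau B_{\tau'}^\top GB_{\tau''}),
\]
where $G$ is nonrandom and $\|G\|_\op\le1/\gamma$. If $\min(d,r)$ is bounded, then $d^2r\lesssim dp$, and
\[
|I_T|\le\|N_\tau\|_\op\|B_{\tau'}\|\,\|B_{\tau''}\|/\gamma=O_p\Big(\frac rT\sqrt{\frac{d^2r}{T\gamma^2}}\Big)=o_p(r/T).
\]

Let now $\min(d,r)\to\infty$, in which case cancellation is needed. By \eqref{eq:B}, \eqref{eq:holder}, \eqref{eq:B0} and Lemma \ref{lem:noise}, we have $\|B_\tau-B^0_\tau\|_{4/3}=o_p\{\gamma(drp/T^2)^{1/4}\}$. Replacing the $B$'s by $B^0$'s therefore changes $I_T$ by $o_p(\sqrt{r/T}\sqrt{drp}/T)=o_p(r/T)$. Replacing then $N_\tau$ by $R^0_\tau$ changes it by $O_p\{(r/T)\,dr/(T\gamma)\}=o_p(r/T)$. What is left equals
\[
\frac1{T(T-\tau)}\sum_{i\le T-\tau}\eps_i^\top Z^\top\Psi Z\eps_{i+\tau},
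\]
where $\Psi$ is the symmetric part of $CA_{\tau'}S_cGS_c^\top A_{\tau''}C$. Conditioning on the signals as before, we may treat $\Psi$ as fixed, with $\|\Psi\|\lesssim\sqrt d/\gamma$ and $\|\Psi\|_1\lesssim d/\gamma$. Insert \eqref{eq:hoeff} into the sum, write $j=i+\tau$, and distinguish four kinds of terms.
\begin{itemize}
\item The term $(\tr\Psi)\sum_i\eps_i^\top\eps_j$ has $L^2$-norm at most $\sqrt{rT}\|\Psi\|_1$.
\item If $k,l\notin\{i,j\}$, then $\eps_i^\top e_{kl}\eps_j$ has second moment $\lesssim r^2$, and mean zero in each of its arguments separately. Such terms are uncorrelated unless their index sets agree, and each set arises boundedly often. Their total has $L^2$-norm $\lesssim r\sqrt T\|\Psi\|$.
\item Let $k\in\{i,j\}$ and $l\notin\{i,j\}$, or conversely. Given $\eps_i$ and $\eps_j$, the sum over $l$ has $L^2$-norm at most $|\eps_i||\eps_j||\eps_k|(\sum_l\Psi_{kl}^2)^{1/2}$. The total has $L^1$-norm $\lesssim r^{3/2}\sqrt T\|\Psi\|$.
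\item If $k,l\in\{i,j\}$, then $\E|\eps_i^\top e_{kl}\eps_j|\lesssim r^2$. The entries along any diagonal of $\Psi$ have absolute sum at most $\|\Psi\|_1$, so the total has $L^1$-norm $\lesssim r^2\|\Psi\|_1$.
\end{itemize}
After division by $rT$, these bounds add up to
\[
O\Big(\frac d{\gamma\sqrt{rT}}+\frac{\sqrt{dr}}{\gamma\sqrt T}+\frac{dr}{\gamma T}\Big),
\]
which tends to zero by \eqref{eq:rate1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perm}]
The expectation is $(T-v)!/T!$ times a sum over $v$ distinct indices. By inclusion--exclusion, that sum is a bounded linear combination of unrestricted sums in which some of the indices have been identified. If an index of such a sum occurs in only one factor, summing over it produces a row sum or a trace, and the result is zero. Otherwise every index occurs in at least two factors. Sum over the indices one at a time, using $\sum_a\prod_e|f_e(a)|\le\prod_e(\sum_af_e(a)^2)^{1/2}$, which is valid for two or more factors. This bounds the sum by the product of the Euclidean norms of the factors. Each such norm is $\|M_e\|$ or $\|\diag M_e\|$, and it is the latter when $i_e=j_e$.
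\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:white}]
In both cases $\kappa=O(r\sqrt T)$ and $\kappa=O(r^2)$. Define the symmetric bilinear form $\Phi(M,M')=T\sum_\tau\tr(MA_\tau M'A_\tau)$, so that $Q^*=\Phi(P,P)$. Put
\[
G=\frac r{\tr\Sigma}Z_cZ_c^\top,\qquad M=P-G,\qquad M'=P+G-\frac{2r}{T-1}C .
\]
Both $M$ and $M'$ have zero row sums and zero traces. By Lemma \ref{lem:noise}, $\|M\|=\|I-r\Sigma/\tr\Sigma\|=O_p(r/\sqrt T)$ and $\|M'\|=O_p(\sqrt r)$. Also
\begin{equation}\label{eq:split}
Q^*-\Phi(G,G)=\Phi(M,M')+\frac{2r}{T-1}\Phi(M,C).
\end{equation}

\medskip\noindent\textbf{1. The diagonals.}
We claim that
\begin{equation}\label{eq:diag}
\sqrt T\,\|\diag M\|\,\|\diag M'\|=o_p(r).
\end{equation}
In the second case of the lemma, $G_{tt}=O_p(r/T)$ and $P_{tt}=\{1+o_p(1)\}G_{tt}$ uniformly in $t$. The left side is then $o_p(r^2/\sqrt T)$, as required.

Under \eqref{eq:rate2}, it suffices to show that $\sum_t(P_{tt}-r/T)^2$ and $\sum_t(G_{tt}-r/T)^2$ are $O_p\{(\kappa+1)/T\}$. As both diagonals have mean $r/T$, we may replace $r/T$ by any quantity not depending on $t$. For $G$, use $|\eps_t-\bar\eps|^2=r+|\bar\eps|^2+\xi_t-2\bar\eps^\top\eps_t$, together with $\sum_t\xi_t^2=O_p(T\kappa)$ and $\sum_t(\bar\eps^\top\eps_t)^2=O_p(r)$.

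For $P$ we use the usual leave-one-out argument for leverages \citep[see, for example,][]{AY}. Let $y_t=(1,\eps_t^\top)^\top$, $J=\sum_ty_ty_t^\top$, $J_t=J-y_ty_t^\top$ and $g_t=y_t^\top J_t^{-1}y_t$. Then $P_{tt}+1/T=g_t/(1+g_t)$. By Lemma \ref{lem:noise} and Assumption \ref{as:noise}(b), with probability tending to one all the events $\{J_t\succeq TI/2\}$ occur. On the $t$th event, which is independent of $\eps_t$,
\[
\E\{(g_t-\tr J_t^{-1})^2\mid J_t\}\lesssim\frac{\kappa+1}{T^2},\qquad
0\le\tr J_t^{-1}-\tr J^{-1}=\frac{y_t^\top J_t^{-2}y_t}{1+g_t}\le\frac2T .
\]
Thus $\sum_t(g_t-\tr J^{-1})^2=O_p\{(\kappa+1)/T\}$. Since $x/(1+x)$ is Lipschitz on $[0,\infty)$, \eqref{eq:diag} follows.

\medskip\noindent\textbf{2. Permuting the observations.}
A uniform random permutation of the rows of $Z$ leaves the law of $Z$ unchanged, and it permutes the rows and columns of $M$ and $M'$. We insert such a permutation and apply Lemma \ref{lem:perm} conditionally on the unpermuted sample. Up to a bounded factor,
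\[
\tr(MA_\tau M'A_\tau)=\sum_{s,t\le T-\tau}\ \sum M_{ik}M'_{jl},
\]
where $(i,j)$ runs over the two orderings of $\{s,s+\tau\}$, and $(k,l)$ over those of $\{t,t+\tau\}$.

Square the part with $s\ne t$. Each term involves four pairs of the form $\{u,u+\tau\}$. Suppose that these pairs form $f$ connected clusters and contain $v$ distinct indices. There are $O(T^f)$ such terms, and $v\ge\max(2f,3)\ge f+2$. So the second moment of this part is $\lesssim T^{-2}\|M\|^2\|M'\|^2$.

For $s=t$ there are two kinds of terms. In the square of $\sum_sM_{ss}M'_{s+\tau,s+\tau}$ we have $v\ge2f\ge f+1$, so its second moment is $\lesssim T^{-1}\|\diag M\|^2\|\diag M'\|^2$. The same holds with $M$ and $M'$ interchanged. By the Cauchy--Schwarz inequality, $\sum_s|M_{s,s+\tau}M'_{s,s+\tau}|$ has mean $\lesssim T^{-1}\|M\|\|M'\|$. Altogether, using \eqref{eq:diag},
\[
\Phi(M,M')=O_p\big(\|M\|\|M'\|+\sqrt T\|\diag M\|\|\diag M'\|\big)=o_p(r).
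\]

Next, $\tr(MA_\tau CA_\tau)=\tr(MA_\tau^2)-(A_\tau\mathbf 1)^\top M(A_\tau\mathbf 1)/T$. The vector $A_\tau\mathbf 1$ is constant apart from $2\tau$ entries, so the last term is $O(\|M\|/T)$. Since $\tr M=0$, the first term is a bounded combination of $\sum_sM_{s,s+2\tau}$ and of $2\tau$ diagonal entries of $M$. By Lemma \ref{lem:perm}, each of these has second moment $\lesssim\|M\|^2/T$. The last term of \eqref{eq:split} is therefore $O_p(r\|M\|/\sqrt T)=o_p(r)$. We have shown that $Q^*=\Phi(G,G)+o_p(r)$.

\medskip\noindent\textbf{3. The unwhitened statistic.}
We have $\Phi(G,G)=(r/\tr\Sigma)^2\,T\sum_\tau\|Z_c^\top A_\tau Z_c\|^2$. By \eqref{eq:center} and Lemma \ref{lem:noise},
\[
T\sum_\tau\|Z_c^\top A_\tau Z_c\|^2=\frac1T\Big\|\sum_t\zeta_t\Big\|^2+o_p(r)=\frac1T\sum_t\|\zeta_t\|^2+\mathcal X+o_p(r).
\]
For $t>\tau$, $2\|\zeta_{t\tau}\|^2=(r+\xi_t)(r+\xi_{t-\tau})+(\eps_t^\top\eps_{t-\tau})^2$. The last summand has mean $r$ and variance $O(r^2)$. With $\bar\xi=T^{-1}\sum_t\xi_t=O_p(r/\sqrt T)$, this gives
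\[
\frac1T\sum_t\|\zeta_t\|^2=\nu+Kr\bar\xi+\mathcal D+o_p(r).
\]
Since $\tr\Sigma=r+\bar\xi-|\bar\eps|^2$, we also have $(r/\tr\Sigma)^2=1-2\bar\xi/r+O_p(1/T)$. Here $\mathcal X=O_p(r)$ by Lemma \ref{lem:clt}, and $\mathcal D=O_p(r)$ because
\begin{equation}\label{eq:D}
\E\mathcal D^2\le K\kappa^2/(4T).
\end{equation}
In the product of the two expansions, the terms $Kr\bar\xi$ and $-2\nu\bar\xi/r$ add up to $-K\bar\xi=o_p(r)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Let $\mathcal F_t$ be generated by $\eps_1,\ldots,\eps_t$, let $L=\max\cT$, and put $\sigma_t=\sum_{s\le t}\zeta_s$. Then $\mathcal X=(2/T)\sum_t(m_t+n_t)$, with the martingale differences
\[
m_t=\langle\zeta_t,\sigma_{t-L-1}\rangle,\qquad n_t=\langle\zeta_t,\sigma_{t-1}-\sigma_{t-L-1}\rangle .
\]
For $\tau<s<t$ we have $\E\langle\zeta_{t\tau},\zeta_{s\tau}\rangle^2\le\E|\eps_s|^2|\eps_{s-\tau}|^2|\eps_{t-\tau}|^2\lesssim r^3$, since at most two of the three indices coincide. Hence $\E n_t^2\lesssim r^3$, and the $n_t$ contribute $O_p(r\sqrt{r/T})=o_p(r)$ to $\mathcal X$.

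The vector $\zeta_t$ is independent of $\mathcal F_{t-L-1}$. Thus $\E(m_t^2\mid\mathcal F_{t-L-1})=\|\sigma_{t-L-1}\|^2$ and $\E m_t^2\le T\nu$. Bounded fourth moments of projections give $\E(\eps_1^\top M\eps_2)^4\lesssim\E|M\eps_2|^4\lesssim\|M\|^4$. Splitting $\sigma_t$ into $L+1$ sums of independent centered terms gives $\E\|\sigma_t\|^4\lesssim T^2\nu^2$. Therefore $\E m_t^4\lesssim T^2\nu^2$, which is enough for the Lyapunov condition.

The variables $\E(m_t^2\mid\mathcal F_{t-1})-\|\sigma_{t-L-1}\|^2$ are centered, uncorrelated beyond lag $L$, and have variances $\lesssim T^2\nu^2$. Their sum is thus $o_p(T^2\nu)$. From $\|\sigma_t\|^2=\sum_{s\le t}(\|\zeta_s\|^2+2m_s+2n_s)$ we get
\[
\max_{t\le T}\E\big|\|\sigma_t\|^2-t\nu\big|\lesssim\sqrt T\nu+T\sqrt\nu+\sqrt{Tr^3}=o(T\nu).
\]
So $\sum_t\E(m_t^2\mid\mathcal F_{t-1})=T^2\nu\{1/2+o_p(1)\}$, and the martingale central limit theorem applies.
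\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:reduce}, or trivially if $d=0$, we have $Q_d=Q^*+o_p(r)$. For constant $r$, Lemma \ref{lem:noise} gives $Q_d\rightsquigarrow\chi^2_\nu$. For $r\to\infty$, \eqref{eq:rate2} and \eqref{eq:D} give $\mathcal D=o_p(r)$. Lemmas \ref{lem:white} and \ref{lem:clt} then show that $(Q_d-\nu)/\sqrt{2\nu}$ is asymptotically standard normal, as is $(\chi^2_\nu-\nu)/\sqrt{2\nu}$. In both cases the limit is continuous, so the distribution functions converge uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:est}]
By Lemmas \ref{lem:pert} and \ref{lem:blocks}, with probability tending to one, $Q_q\ge Q_d+(d-q)T\gamma^2/4$ for all $q<d$. On the other hand, $Q_d=\nu_d+O_p(p)$, $\nu_q-\nu_d\le K(d-q)p$ and $\chi^2_{\nu_q,1-\alpha}\le\nu_q+O(p)$ uniformly in $q$. As $p=o(T\gamma^2)$, all $q<d$ are rejected with probability tending to one. Proposition \ref{prop:main} gives the rest.
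\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Here $\kappa=2p$, and $P$ is a uniformly distributed projection of rank $p$ in $\mathbf 1^\perp$, a space of dimension $n=T-1$. In an orthonormal basis of this space, invariance gives $\E P_{ij}P_{kl}=a\delta_{ij}\delta_{kl}+b(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. The identities $P^2=P$ and $\tr P=p$ determine
\[
b=\frac{p(n-p)}{n(n-1)(n+2)},\qquad a=\frac{p^2}{n^2}-\frac{2b}n .
\]
The matrix $\tilde A=CA_\tau C$ has $\tr\tilde A=-1$ and $\tr\tilde A^2=(T+\tau-2)/2+O(1/T)$. Hence
\[
T\,\E\|N_\tau\|^2=T\{(a+b)\tr\tilde A^2+b\}=\frac{p(p+1)}2+\frac{cp(\tau-1)}2+o(p),
\]
which gives the stated mean.

Write $P=OP_0O^\top$, with $O$ Haar distributed on $SO(n)$. Then $\tr(P\tilde AP\tilde A)$ is an $O(\sqrt n)$-Lipschitz function of $O$ in the Frobenius norm. A $\ell$-Lipschitz function on $SO(n)$ has variance $O(\ell^2/n)$ \citep[Chapter 5]{Meckes}, so $\Var Q_0=O(T^2)=O(\nu)$. If \eqref{eq:concl} held, uniform integrability would force the standardized mean to tend to zero.

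(ii) Let $\omega_j=2\pi j/T$, and take
\[
s_{tj}=\sqrt{1+g}\,\cos(\omega_jt+\phi_j)+\sqrt{1-g}\,\cos\{(\pi-\omega_j)t+\psi_j\},\qquad j\le d,
\]
with uniform phases that are independent of each other and of the noise. Then $\Lambda_1=g\diag(\cos\omega_j)$, and $\gamma/g\to1$ because $d/T\to0$. Let $A^\circ$ be the symmetric part of the cyclic shift. Orthogonality of the Fourier basis gives, for large $T$,
\[
S_c=S/\sqrt T,\quad S_c^\top S_c=I,\quad S_c^\top A^\circ S_c=\Lambda_1,\quad S_c^\top(A^\circ)^2S_c=\diag(\cos^2\omega_j).
\]
The matrix $(1-1/T)A_1$ differs from $A^\circ$ in two entries, and the rows of $S_c$ have squared lengths $O(d/T)$. Thus $\|R^s_1-\Lambda_1\|=O(d/T)=o(\gamma)$, and Assumption \ref{as:signal} holds.

Given the signals, $\sqrt TB_1^0$ is a centered Gaussian vector whose covariance matrix is within $o(1)$ of $I_d$ in operator norm. By \eqref{eq:B}, $T\|B_1\|^2/d\to_p1$. Therefore $\sqrt T\Delta_1=-\sqrt TB_1^\top\Lambda_1^{-1}B_1\to_p-\sqrt\theta$. Since $dr=o(T\gamma^2)$ and $dp=O(T\gamma^2)$, the first part of Lemma \ref{lem:reduce} gives $Q_d=(\sqrt TN_1-\sqrt\theta)^2+o_p(1)$. Lemma \ref{lem:noise} finishes the argument.

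(iii) Here the $\xi_t=\pm r/2$ are iid and symmetric, and $\kappa$ is of exact order $r^2$, that is, of order $r\sqrt T$. The second case of Lemma \ref{lem:white} gives
\[
Q_0-\nu=\frac2T\sum_t(m_t+\xi_t\xi_{t-1}/4)+o_p(r),
\]
with $m_t$ as in the proof of Lemma \ref{lem:clt}. The added martingale differences equal $\pm r^2/16$. They are even in $\eps_t$ while $m_t$ is odd, so the two are conditionally uncorrelated. The conditional variance of the sum thus increases by $\{1+o(1)\}r^4/(64T)$, which is asymptotic to $2\nu\,c^2/64$. The Lyapunov condition persists, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:over}]
Let $\mathcal V$ be the Euclidean space of symmetric $4$-tensors on $\mathbb R^p$. Identify $h\in\mathcal V$ with the quartic form $h(u)=\langle h,u^{\otimes4}\rangle$, and put $f_h(U)=\sum_kh(u_k)$ for orthogonal $U$.

\medskip\noindent\textbf{1. Reduction to a Gaussian tensor.}
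Take $\Omega=I$ and define
\[
\hat h(u)=(2K)^{-1/2}\sum_\tau\{T(u^\top\hat H_\tau u)^2-|u|^4\}.
\]
SOBI maximizes $f_{\hat h}$, and $Q_{p-1}=K+\sqrt{2K}\min_k\hat h(u_k)$. By Lemma \ref{lem:noise}, as $T\to\infty$ the tensor $\hat h$ converges in law to a normalized sum of $K$ iid centered tensors with covariance function $(u^\top v)^4$. As $K\to\infty$, this sum converges to a standard Gaussian element $g$ of $\mathcal V$.

Fix $x$ larger than the standard normal $(1-\alpha)$-quantile, so that $K+\sqrt{2K}x\ge\chi^2_{K,1-\alpha}$ for large $K$. Let $\mathcal O$ be the set of those $h$ for which every maximizer of $f_h$ has $\min_kh(u_k)>x$. This set is open, because the orthogonal group is compact. By two applications of the portmanteau theorem, it suffices to prove that $\Pb(g\in\mathcal O)\to1$ as $p\to\infty$.

\medskip\noindent\textbf{2. The law of the tensor in its optimal basis.}
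The convex function $h\mapsto\max f_h$ is differentiable almost everywhere, and each maximizer provides the subgradient $\sum_ku_k^{\otimes4}$. Two bases with the same such tensor satisfy $\sum_{k,l}(u_k^\top v_l)^4=p$, so they agree up to order and signs. Thus $f_g$ almost surely has exactly $2^pp!$ maximizers. Choose one of them, $U$, uniformly, and set $\tilde g(u)=g(Uu)$. The values $\tilde g(e_k)=g(u_k)$ are exchangeable.

Use the entries above the diagonal of a skew-symmetric matrix $X$ as coordinates for $e^X$. The gradient of $f_h$ at $I$ has coordinates $\pm4(h_{kkkl}-h_{lllk})$, $k<l$, which are linearly independent functions of $h$. So the subspace $\mathcal V_0$ on which it vanishes has codimension $p(p-1)/2$. Let $\mathcal C\subset\mathcal V_0$ be the convex cone of those $h$ for which $I$ maximizes $f_h$. Let $\mathcal H(h)$ be minus the Hessian of $f_h$ at $I$, which is positive semidefinite on $\mathcal C$.

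We now argue as in the Kac--Rice calculations for spherical spin glasses \citep{ABC}. The map $(U,h)\mapsto h(U^\top\cdot)$ from $O(p)\times\mathcal V_0$ to $\mathcal V$ joins manifolds of equal dimension, and by equivariance its Jacobian does not depend on $U$. At $U=I$ its derivative is the identity along $\mathcal V_0$. Along $O(p)$, its composition with the gradient map is $\mathcal H(h)$. The Jacobian is therefore a constant multiple of $|\det\mathcal H(h)|$. By the area formula, $\tilde g$ has a density on $\mathcal V_0$ proportional to
\[
\varphi(h)=\mathbf 1_{\mathcal C}(h)\,\det\mathcal H(h)\,e^{-\|h\|^2/2}.
\]

\medskip\noindent\textbf{3. A shift that increases the density.}
Let $\|h\|_*$ be the maximum of $\langle h,v_1\otimes\cdots\otimes v_4\rangle$ over unit vectors. A union bound over $1/8$-nets gives an absolute constant $C_0$ with $\Pb(\|g\|_*>C_0\sqrt p)\to0$. Define
\[
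\mathcal B=\{h\in\mathcal C:\ h(e_1)\le x,\ \|h\|_*\le C_0\sqrt p\},\qquad w=e_1^{\otimes4}.
\]
Since $f_w(U)=\sum_kU_{1k}^4\le1=f_w(I)$, we have $w\in\mathcal C$ and hence $\mathcal B+w\subset\mathcal C$. Moreover $\mathcal H(w)=4\Pi$, where $\Pi$ projects onto the $p-1$ coordinates $(1,l)$.

Let $h\in\mathcal B$ have $\mathcal H=\mathcal H(h)$ positive definite, and let a subscript $\Pi$ denote the principal submatrix on these coordinates. The diagonal entries of $\mathcal H_\Pi$ are $4h_{1111}+4h_{llll}-24h_{11ll}\le32C_0\sqrt p$. Using $(\mathcal H^{-1})_\Pi\succeq(\mathcal H_\Pi)^{-1}$ and the convexity of $y\mapsto\log(1+4/y)$, we get
\[
\frac{\det(\mathcal H+4\Pi)}{\det\mathcal H}=\det\{I+4(\mathcal H^{-1})_\Pi\}
\ge\Big(1+\frac{4(p-1)}{\tr\mathcal H_\Pi}\Big)^{p-1}
\ge\Big(1+\frac1{8C_0\sqrt p}\Big)^{p-1}\ge e^{c_0\sqrt p},
\]
for an absolute $c_0>0$. Also $\|h+w\|^2\le\|h\|^2+2x+1$. Thus $\varphi(h+w)\ge e^{c_0\sqrt p-x-1/2}\varphi(h)$ on $\mathcal B$. Integrating over $\mathcal B$ gives $\Pb(\tilde g\in\mathcal B)\le e^{x+1/2-c_0\sqrt p}$. Since $\|\tilde g\|_*=\|g\|_*$, exchangeability yields
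\[
\Pb(g\notin\mathcal O)\le p\,e^{x+1/2-c_0\sqrt p}+\Pb(\|g\|_*>C_0\sqrt p)\to0 .\qedhere
\]
\end{proof}

\end{document}
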